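\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inte}{\mathop{\mathrm{int}}\nolimits}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribed trace densities and the existence of closed Fedosov star products}
\author{Claude}
\date{Autonomous unpublished manuscript}
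\maketitle

\begin{abstract}
We prove that every closed symplectic manifold carries a symplectic connection $\nabla$ whose Fedosov star product $*_{\nabla,0}$ is closed in the sense of Connes, Flato and Sternheimer. This follows from a stronger statement. In dimension $2n\geq 6$, the first $\max(1,n-3)$ non-trivial coefficients of the trace density can be prescribed simultaneously by the choice of $\nabla$, provided that they have the correct integrals. The first of these coefficients is the Cahen-Gutt moment map. The connection is built from oscillations along Hamiltonian flows whose orbits are geodesics.
\end{abstract}

\noindent {\footnotesize {\bf Keywords:} Symplectic connections, Deformation quantization, Closed star products, Trace density, Moment map, Convex integration.}

\tableofcontents

\section{Introduction}

On a closed symplectic manifold $(M,\omega)$ of dimension $2n$, every Poisson bracket has integral zero. The commutators of a star product \cite{BFFLS} need not have this property. A star product $*$ is \emph{closed up to order $l$} if
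$$\int_M (F*H-H*F)\,\frac{\omega^n}{n!}=O(\nu^{l+1})\qquad\textrm{for all } F,H\in C^\infty(M).$$
It is \emph{closed} in the sense of Connes, Flato and Sternheimer \cite{CFS} if this holds for $l=n$, and \emph{strongly closed} if it holds for every $l$. Closedness is the condition under which these authors attach to $*$ a character in cyclic cohomology.

Any star product is equivalent to a strongly closed one \cite{OMY,Kara}. The question becomes a geometric one for Fedosov's star product $*_{\nabla,0}$ \cite{Fed94}, which is determined by a symplectic connection $\nabla$ alone. Its normalised trace has a density
$$\rho^\nabla=1+\nu^2\rho_1(\nabla)+\nu^4\rho_2(\nabla)+\dots,$$
and $*_{\nabla,0}$ is closed up to order $2m+2$ when $\rho_1(\nabla),\dots,\rho_m(\nabla)$ are constant. Closedness is thus a non-linear system of partial differential equations for $\nabla$. Its size and its order grow with the dimension.

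La Fuente-Gravy \cite{LLF} identified $\rho_1$, up to a constant factor, with the moment map of Cahen and Gutt \cite{CG}. He proved a local uniqueness theorem for K\"ahler metrics with constant $\rho_1$ and non-negative Ricci tensor, and later showed that the whole density is a formal moment map \cite{LLF3}. The equation $\rho_1=\textrm{constant}$ has been studied on surfaces by Fox \cite{Fox}. Among K\"ahler metrics it has obstructions of Futaki type \cite{LLF2} and of Matsushima type \cite{FO}, and a notion of stability has been proposed for it \cite{FL1}. Futaki and La Fuente-Gravy \cite[Problem 1.1]{FL2} ask for a connection making $*_{\nabla,0}$ strongly closed. They find obstructions when $\nabla$ has to be invariant under a compact group. We know of no general existence theorem in the literature.

The integral of $\rho_k(\nabla)$ does not depend on $\nabla$. Our main theorem says that there is no other constraint on the first $n-3$ coefficients.

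\begin{theoremintro}\label{theor:prescribe}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq 6$, and put $m:=\max(1,n-3)$. Let $f_1,\dots,f_m$ be smooth functions such that $f_k$ has the same integral as $\rho_k$. Then there is a smooth symplectic connection $\nabla$ with
$$\rho_k(\nabla)=f_k\qquad\textrm{for } k=1,\dots,m.$$
\end{theoremintro}

Constant functions $f_k$ give a solution of the existence problem in all dimensions.

\begin{theoremintro}\label{theor:closed}
Every closed symplectic manifold admits a symplectic connection $\nabla$ such that $*_{\nabla,0}$ is closed in the sense of Connes, Flato and Sternheimer. In dimension $2n\geq 6$, one can choose $\nabla$ so that $*_{\nabla,0}$ is closed up to order $\max(4,2n-4)$.
\end{theoremintro}

We do not obtain strong closedness, so the problem of \cite{FL2} is answered only up to this order. The system of all the equations $\rho_k=f_k$ is overdetermined, and Theorem \ref{theor:prescribe} is false for large $m$ (Remark \ref{rem:over}).

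The proof needs only two numerical coefficients of each $\rho_k$, which we compute in Section \ref{sect:trace}. They govern the response of $\rho_k$ to a perturbation oscillating like $e^{i\lambda h}$, when the Hamiltonian orbits of $h$ are geodesics (Section \ref{sect:osc}). The leading linear response is algebraic, and serves to remove oscillating errors. The leading quadratic response is an ordinary differential operator along the orbits, and serves to remove the other errors. In Section \ref{sect:local} we turn this into an exact local existence theorem. In Sections \ref{sect:net} and \ref{sect:closed} we use it to sweep the error along orbits into one Darboux ball, and to cancel it there.

The use of oscillations, of a freeness condition and of smoothing goes back to Nash \cite{Nash1,Nash2}; see also Gromov \cite{Gro}. The idea of correcting the error many times at a fixed frequency is due to K\"all\'en \cite{Kal}. We give the analysis in full.

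\section{The trace density}\label{sect:trace}

\subsection{The variation formula}

Integrals are taken with respect to $\omega^n/n!$, and $\Lambda$ is the Poisson tensor. The symplectic connections form an affine space $\E(M,\omega)$ over the symmetric $3$-tensors, which we also regard as cubic forms. In a Darboux chart, a connection is given by totally symmetric symbols $\Gamma_{ijk}$.

We recall Fedosov's construction \cite{Fed94,Fed96}. The sections of the Weyl bundle are formal series in fibre variables $y^i$ and in $\nu$, with the product $\circ=\exp(\frac{\nu}{2}\Lambda^{ij}\partial_{y^i}\otimes\partial_{y^j})$. Fedosov's flat connection is
$$D=D_0+\frac1\nu[\overline\Gamma+r,\cdot\,],\qquad D_0=dx^i(\partial_{x^i}-\partial_{y^i}),\qquad \overline\Gamma=\frac12\Gamma_{ijk}y^iy^jdx^k .$$
The $1$-form $r$ is normalised by $\iota r=0$, where $\iota$ replaces $dx^i$ by $y^i$. If $Q(F)$ denotes the flat section equal to $F$ at $y=0$, then $F*_{\nabla,0}H=(Q(F)\circ Q(H))|_{y=0}$. The density $\rho^\nabla$ is normalised so that $\int F\rho^\nabla=\int TF$ for any local equivalence $T$ with the Moyal product. It depends locally on $\nabla$.

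\begin{theorem}[Fedosov \cite{Fed02}, see also {\cite[Section 3]{FL2}}]
Let $A$ be a symmetric $3$-tensor and let $\dot r$ be the derivative of $r$ in the direction $A$. There is a unique section $\alpha$ with $\alpha|_{y=0}=0$ and $D\alpha=\overline A+\dot r$. For every compactly supported $F$,
\begin{equation}\label{eq:var}
\frac{d}{ds}\Big|_0\int F\rho^{\nabla+sA}=\int \frac1\nu[\alpha,Q(F)]\Big|_{y=0}\,\rho^\nabla .
\end{equation}
\end{theorem}

Since $\iota\dot r=0$, the section $\alpha$ satisfies
\begin{equation}\label{eq:alpha}
\iota D\alpha=\tfrac12A(y,y,y).
\end{equation}

\begin{prop}\label{prop:rho}
\begin{enumerate}
\item The series $\rho^\nabla$ is even in $\nu$.
\item In a Darboux chart, $\rho_k$ is a universal linear combination of complete contractions, by means of $\Lambda$, of products of partial derivatives of $\Gamma$. In each term, the number of factors and the number of derivatives add up to $4k$.
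\item The integral of $\rho_k(\nabla)$ over $M$ does not depend on $\nabla$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply (\ref{eq:var}) along the path $s\Gamma$, which starts at the Moyal product with $\rho=1$. The bracket term is $O(\nu)$, because $\alpha$ has Weyl degree at least $3$. After integration by parts, the formula therefore expresses each coefficient of $\rho$ through the preceding ones, as an invariant polynomial in the derivatives of $\Gamma$. The parameter $\nu$ enters only through $\frac1\nu[\cdot,\cdot]$, which is even in $\nu$. All the formulas are homogeneous if $\Gamma$ and $\partial_x$ have weight $1$, $y$ and $dx$ have weight $-1$, and $\nu$ has weight $-2$. This proves 1 and 2. For 3, take $F=1$.
\end{proof}

\subsection{Two quadratic terms}

Let $\B(\Gamma,A)$ be the part of $\frac{d}{ds}|_0\rho^{\Gamma+sA}$ which is linear in $\Gamma$. Take covectors $\xi,\zeta,a,b$ with $\Lambda(\xi,\zeta)\neq0$ and $\Lambda(a,b)=1$, such that $a,b$ are $\Lambda$-orthogonal to $\xi,\zeta$. Put $\beta:=\frac\nu2\Lambda(\xi,\zeta)$. The integrals in $\sigma$ and $\tau$ below are over $[0,1]$.

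\begin{lemma}\label{lemma:quad}
At $x=0$ one has
\begin{align*}
\B(a^3e^{\xi x},b^3e^{\zeta x})&=-\frac{3\nu}{4}\iint\Big[\sigma^3\tau^2\cosh\big(\beta(1-\sigma)(1-\tau)\big)\frac{\sinh(\beta(\sigma-\tau))}{\sigma-\tau}\\
&\hspace{3cm}+\sigma^2\tau^2\sinh\big(\beta(1-\sigma)\big)\cosh\big(\beta\sigma(1-\tau)\big)\Big]d\sigma\, d\tau,\\
\B(\xi a^2e^{\xi x},\xi b^2e^{\zeta x})&=-\beta\iint\sigma\tau^2\sinh\big(\beta(1-\sigma)\big)\cosh\big(\beta\sigma(1-\tau)\big)\,d\sigma\, d\tau .
\end{align*}
In both series, the coefficient of $\nu^{2k}$ is non-zero for every $k\geq1$.
\end{lemma}

\begin{proof}
Write $u=\xi(y)$ and $v=\zeta(y)$. On sections vanishing at $y=0$, the operator $\iota D_0$ has the inverse
\begin{equation}\label{eq:inv}
g\mapsto-\int g(x+(1-\sigma)y,\sigma y)\,\frac{d\sigma}{\sigma}.
\end{equation}
So the solutions of (\ref{eq:alpha}) at the flat connection, for the tensors $\Gamma$ and $A$, are
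$$\phi=-\tfrac12\Gamma(y,y,y)\int\sigma^2e^{(1-\sigma)u}d\sigma,\qquad \alpha_0=-\tfrac12A(y,y,y)\int\tau^2e^{(1-\tau)v}d\tau .$$
Put $F_0=F(x+y)$. To first order in $\Gamma$ we have $\overline\Gamma+r=D_0\phi$, and hence
$$Q(F)=F_0-\tfrac1\nu[\phi,F_0]+F'(x+y),\qquad \alpha=\alpha_0+\alpha_1,\qquad \iota D_0\alpha_1=-\tfrac1\nu\Theta,$$
where $F'$ is a function and $\Theta:=y^i[(\partial_{x^i}-\partial_{y^i})\phi,\alpha_0]$.

By (\ref{eq:var}), the linear part of $\rho$ is a multiple of $\Lambda^{il}\Lambda^{jp}\Lambda^{kq}\partial_i\partial_j\partial_k\Gamma_{lpq}$. It vanishes on each of our four tensors. Thus neither $F'$ nor the factor $\rho^\nabla$ contributes to $\B$ in (\ref{eq:var}). Integration by parts amounts to taking $F=e^{-(\xi+\zeta)x}$, so that $F_0=e^{-u-v}$ at $x=0$.

We have $(g\circ e^{cu+c'v})|_{y=0}=g|_{u=\beta c',\,v=-\beta c}$, where the coordinates of $y$ in the $\Lambda$-orthogonal of $\xi,\zeta$ are set to zero. So $[\alpha_1,F_0]|_{y=0}$ only involves the values of $\alpha_1$ on the line $-u=v=w$, on which $(\xi+\zeta)(y)=0$. With (\ref{eq:inv}) we get
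\begin{equation}\label{eq:B}
\nu^2\B=\int_{-\beta}^{\beta}\Theta\big|_{-u=v=w}\frac{dw}{w}-[\alpha_0,[\phi,F_0]]\big|_{y=0}.
\end{equation}
At $y=0$ one has $a^3\circ b^3=-b^3\circ a^3=\frac34\nu^3$ and $a^2\circ b^2=b^2\circ a^2=\frac12\nu^2$. For the first pair of tensors this gives, with $\Theta$ restricted to the $(u,v)$-plane,
\begin{align*}
\Theta&=\tfrac38\nu^3u\iint\sigma^3\tau^2\cosh\big(\beta(1-\sigma)(1-\tau)\big)e^{(1-\sigma)u+(1-\tau)v}d\sigma\, d\tau,\\
[\phi,F_0]&=a^3\int\sigma^2\sinh\big(\beta(1-\sigma)\big)e^{-\sigma u-v}d\sigma .
\end{align*}
Inserting this in (\ref{eq:B}) gives the first formula. For the second pair, an integration by parts gives $\phi=\frac12a^2-a^2\int\sigma e^{(1-\sigma)u}d\sigma$, and then
\begin{align*}
\Theta&=\tfrac12\nu^2u^2\iint\sigma^2\tau^2\sinh\big(\beta(1-\sigma)(1-\tau)\big)e^{(1-\sigma)u+(1-\tau)v}d\sigma\, d\tau,\\
[\phi,F_0]&=2a^2\int\sigma\sinh\big(\beta(1-\sigma)\big)e^{-\sigma u-v}d\sigma .
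\end{align*}
Exchanging $\sigma$ and $\tau$ shows that this $\Theta$ is even in $w$. The first term of (\ref{eq:B}) vanishes, and the other one gives the second formula. Finally, both integrands are odd in $\beta$, with positive odd Taylor coefficients.
\end{proof}

\begin{rem}
The first series begins with $-\frac{\nu^2}{24}\Lambda(\xi,\zeta)$. This agrees with the factor $\frac1{24}$ in front of the moment map in \cite{LLF}.
\end{rem}

\section{Oscillations along geodesic flows}\label{sect:osc}

\subsection{A grading}

Let $h_1,\dots,h_r$ be Poisson commuting functions with independent differentials, and let $X_1,\dots,X_r$ be their Hamiltonian vector fields. Locally there are \emph{adapted} Darboux coordinates $(q,p,z)$, with $q_a=h_a$ and $X_a=\pm\partial_{p_a}$.

\begin{defi}
The family $(h_a)$ is {\bf geodesic} for $\nabla$ if $\nabla_{X_a}X_b=0$ for all $a,b$. A symmetric $3$-tensor $A$ is {\bf admissible} if $A(X_a,X_b,\cdot)=0$ for all $a,b$. It is {\bf transverse} if $A(X_a,\cdot,\cdot)=0$ for all $a$.
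\end{defi}

The family is geodesic exactly when the symbols $\Gamma$ with two indices of type $p$ vanish. Adding an admissible tensor preserves this property.

Give $\partial_q,\partial_z,\partial_p$ the degrees $2,1,0$. Give a component of a $3$-tensor, or of $\Gamma$, the degree $1+(\textrm{number of indices }q)-(\textrm{number of indices }p)$.

\begin{lemma}\label{lemma:degree}
Every monomial of $\rho_k$ has degree $4k$. The non-zero components of an admissible tensor have degree at least $0$, with equality only for the type $pzz$. The same holds for $\Gamma$ if the family is geodesic. The non-zero components of a transverse tensor have degree at least $1$, with equality only for the type $zzz$.
\end{lemma}

\begin{proof}
A complete contraction contains as many indices $q$ as indices $p$. So the first claim follows from Proposition \ref{prop:rho}. The others are immediate.
\end{proof}

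\subsection{The linear and the quadratic response}

Now let $h$ be a single geodesic function, with Hamiltonian vector field $X$. We write $G$ for the quadratic form $\Gamma(X,\cdot,\cdot)$ in the variables $z$, and $X^iG$ for its derivatives. Complete contraction with $\Lambda$ is denoted by $\langle\cdot,\cdot\rangle$.

\begin{prop}\label{prop:response}
There are non-zero constants $c_k$ and $c'_k$ with the following properties.
\begin{enumerate}
\item Let $A$ be admissible. Then $e^{-i\lambda h}d\rho_k(e^{i\lambda h}A)$ is a polynomial in $\lambda$ of degree at most $2k$. The coefficient of $\lambda^{2k}$ is
$$\PP^h_k(A)=\langle c_kX^{2k-2}G+G_k,\;A(X,\cdot,\cdot)|_z\rangle .$$
Here $G_k$ is a polynomial in $G,\dots,X^{2k-3}G$ without constant or linear terms, and $G_1=0$.
\item Let $e,e'$ be transverse and put $\theta=\lambda h$. The part of $\rho_k(\nabla+e\cos\theta+e'\sin\theta)$ which is quadratic in $(e,e')$ has degree at most $2k-1$ in $\lambda$. The mean in $\theta$ of the coefficient of $\lambda^{2k-1}$ is bilinear in $e$ and $e'$. If $\langle e,e'\rangle=1$, its value on $(e,ge')$ for a function $g$ is
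$$\T^h_kg=c'_kX^{2k-1}g+\sum_{i\leq 2k-2}\gamma_{k,i}X^ig .$$
The $\gamma_{k,i}$ are polynomials in $G,\dots,X^{2k-2}G$ without constant term, whose coefficients depend on $e,e'$. If $g$ has compact support, then $\int\T_k^hg=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Each power of $\lambda$ comes from a derivative $\partial_q$, which has degree $2$. The bounds on the degrees in $\lambda$ therefore follow from Lemma \ref{lemma:degree}. In a term of top order, all other derivatives are $\partial_p$ and all undifferentiated symbols $\Gamma$ are components of $G$.

1. In a term of top order, $A$ appears through its components $pzz$. The only indices $q$ are those of the $2k$ derivatives acting on the factor $e^{i\lambda h}A$. A derivative $\partial_p$ acting on the same factor would have to be contracted with one of them. But a contraction of two derivatives of the same factor vanishes identically. So $A$ is not differentiated. There are $2k$ indices $p$, one of which belongs to $A$. Hence the term linear in $G$ is a multiple of $\langle X^{2k-2}G,A(X,\cdot,\cdot)\rangle$, and the other terms have the stated form. The second formula of Lemma \ref{lemma:quad}, with $\xi$ proportional to $dp$ and $\zeta=i\lambda\,dq$, shows that $c_k\neq0$.

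2. A term of top order contains an odd number of derivatives in $\theta$. So the terms quadratic in $e$ alone, or in $e'$ alone, have mean zero. There are $2k-1$ indices $p$. A term containing $G$ thus has at most $2k-2$ derivatives $\partial_p$. The terms without $G$ come from the contraction with symbol $\Lambda(\xi,\zeta)^{2k-1}\langle\cdot,\cdot\rangle$, whose coefficient is non-zero by the first formula of Lemma \ref{lemma:quad}. For $\xi=i\lambda\,dq+\xi'dp$ and $\zeta=-i\lambda\,dq+\zeta'dp$ we have $\Lambda(\xi,\zeta)=\pm i\lambda(\xi'+\zeta')$. These terms therefore give a non-zero multiple of $X^{2k-1}\langle e,ge'\rangle=X^{2k-1}g$.

For the last claim, cut off $e$ outside the support of $g$. Apply Proposition \ref{prop:rho}(3) with $\theta=\lambda h+\theta_0$, and average over $\theta_0$.
\end{proof}

\section{A local existence theorem}\label{sect:local}

\subsection{The statement}

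Fix $m\geq1$. Write $\Phi=(\rho_1,\dots,\rho_m)$ and $\PP^h=(\PP^h_1,\dots,\PP^h_m)$. Let $Y$ be either a coordinate chart of $M$ or its intersection with a closed half-space. A function on $Y$ is called \emph{balanced} if it has integral zero in the first case. In the second case every function is called balanced. We fix the following data.

\begin{enumerate}
\item[(a)] Finitely many functions $h_j$, each defined near a compact set $U_j$. Near any point $x$, the $h_j$ with $x\in U_j$ commute and have independent differentials. We also fix a connection $\nabla$ with $\nabla_{X_i}X_j=0$ on $U_i\cap U_j$ for all $i,j$.
\item[(b)] Compact sets $K_j\subset Y\cap\inte U_j$, possibly empty. We write $K_j^\delta$ for the closed $\delta$-neighbourhood of $K_j$ in $Y$ for the maximum norm, and $K^\delta=\bigcup_jK_j^\delta$. We fix $\delta_0>0$ with $K_j^{\delta_0}\subset\inte U_j$.
\item[(c)] Tensors $e_j,e'_j$ near $K_j^{\delta_0}$ with $\langle e_j,e_j'\rangle=1$, which are annihilated by $X_i$ on $U_i$ for every $i$. We also fix finitely many tensors $b_1,b_2,\dots$ with $b_l(X_i,X_j,\cdot)=0$ on $U_i\cap U_j$.
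\end{enumerate}

The unknown is a function $u$ on $Y$ with one component for each tensor in (c). We write $A_u$ for the corresponding linear combination of these tensors. We say that $u$ is supported in $K^\delta$ if all its components are, and if those belonging to $e_j,e'_j$ are supported in $K_j^\delta$. Besides the $C^r$ norms $\|\cdot\|_r$, we use
$$|u|_*:=\max_{0\leq i\leq 2m}\ \max_{j_1,\dots,j_i}\ \sup_{U_{j_1}\cap\dots\cap U_{j_i}}|X_{j_1}\cdots X_{j_i}u| .$$
Given a large parameter $N$, the notation $g=O(\eta)$ means $\|g\|_r\leq C_r\eta N^r$ for all $r\geq0$, with constants independent of $N$. We make two hypotheses.

\begin{enumerate}
\item[(P)] Let $x\in K^{\delta_0}$, and let $h$ be a non-trivial linear combination of the $h_j$ with $x\in K_j^{\delta_0}$. Then $\PP^h$ maps the span of the $b_l(x)$ onto $\R^m$.
\item[(T)] There is $\epsilon_1>0$ with the following property. Suppose that $|u|_*\leq\epsilon_1$ and that the derivatives occurring in $|u|_*$ are $O(1)$. Let $f=O(1)$ be balanced and supported in $K^\delta$, where $\delta+1/N\leq\delta_0$. Then for each $k\leq m$ there are $g_j=O(1)$, supported in $K_j^{\delta+1/N}$, with $\sum_j\T_k^{h_j}g_j=f$. The operators are those of $\nabla+A_u$ and $e_j,e'_j$.
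\end{enumerate}

By Proposition \ref{prop:response}, we may take $\epsilon_1\leq 1$ so small that (P) holds uniformly for all $\nabla+A_u$ with $|u|_*\leq\epsilon_1$.

\begin{theorem}\label{theor:local}
Assume {\rm(P)} and {\rm(T)}. Let $f\in C^\infty(Y,\R^m)$ be balanced and supported in $K^0$, and let $\epsilon>0$. Then there is a smooth $u$, supported in $K^{\delta_0}$, with $|u|_*<\epsilon$ and
$$\Phi(\nabla+A_u)=\Phi(\nabla)+f\quad\textrm{on }Y.$$
\end{theorem}

\subsection{The iteration}

Put $E(u)=\Phi(\nabla+A_u)-\Phi(\nabla)-f$. Fix a mollifier $\varphi\geq0$ supported in the unit cube. If $Y$ is a half-space, choose its support so that convolution preserves functions on $Y$. Let $a_r=\sum_{|\gamma|\leq r+4m}\|\partial^\gamma\varphi\|_{L^1}$. We say that $u$ has \emph{type $(N,s)$} if
$$|u|_*\leq\epsilon_1,\qquad \|u\|_{r+4m}\leq a_rN^r\ \textrm{ for all } r\geq1,\qquad \|E(u)\|_0\leq N^{1-s}.$$
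Put $c=8m$ and $L=4c$.

\begin{lemma}\label{lemma:step}
For each integer $s\geq0$ there is a number $N(s)$ with the following property. Let $N\geq N(s)$, and let $u$ have type $(N,s)$ and support in $K^\delta$. Assume $|u|_*\leq\epsilon_1-1/N$ and $\delta+N^{-1/2}\leq\delta_0$. Then there is $u'$ of type $(N^{2L(8m+3)},s+1)$, supported in $K^{\delta+N^{-1/2}}$, with
$$|u'-u|_*\leq 1/N\qquad\textrm{and}\qquad \|u'-u\|_r\leq1/N\ \textrm{ for } r\leq s/(8L).$$
\end{lemma}

\begin{proof}
Put $t=N^{-L}$ and $\lambda=t^{-2}$. Constants may depend on $s$, but not on $N$. The derivatives of $u$ of order at most $4m$ are $O(N)$, and those occurring in $|u|_*$ are $O(1)$. In particular $E(u)=O(N^{4m})$. The interpolation inequality $\|E\|_r^2\leq C_r\|E\|_0\|E\|_{2r}$ then gives $E(u)=O(N^{c-s/2})$.

\medskip\noindent
{\it Step 1: the rescaled equation.} We look for a correction which is a trigonometric polynomial in finitely many angles $\theta_i$. Each angle comes with an index $j(i)$ and a number $\kappa_i>0$, and the $\kappa_i$ are linearly independent over $\mathbb{Q}$. At the end we shall substitute $\theta_i=\lambda\kappa_ih_{j(i)}$.

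In all our trigonometric polynomials, the coefficient of the harmonic $l$ is supported in the intersection of the sets $K^\delta_{j(i)}$ with $l_i\neq0$. This property is stable under products. For $l\neq0$, the phase $h^l=\sum_il_i\kappa_ih_{j(i)}$ is a non-trivial linear combination as in (P). The symbol $O$ refers to the coefficients, and ``mean'' refers to the angles. The number $\delta$ will be increased a bounded number of times, each time by $2/N$.

Let $\alpha$ be such a polynomial, with the same components as $u$. Let $v$ be obtained from $\alpha$ by multiplying the components of the $e_j,e'_j$ by $t^{-1}$. Put
$$\RR_k(\alpha):=t^{4k}E_k(u+v).$$
We compute derivatives by the chain rule, so that $\RR(\alpha)$ is again a trigonometric polynomial. Its mean is balanced. Indeed, we may apply Proposition \ref{prop:rho}(3) after any constant shift of the angles, and then average over the shifts. Also
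$$\RR(0)=O(\eta_0),\qquad \eta_0:=t^4N^{c-s/2}\leq t^3 .$$

Near a point $x$, apply Lemma \ref{lemma:degree} to the $h_j$ with $x\in K_j^{\delta_0}$. Consider a monomial with $i$ derivatives falling on the angles and $i'$ factors coming from the components of $\alpha$ along the $e_j,e_j'$. It has $2i+i'\leq4k$, and it carries the factor $t^{4k-2i-i'}$. So $\RR(\alpha)-\RR(0)$ is a polynomial in $t$ and in the derivatives of $\alpha$, with coefficients $O(N^{4m})$.

Let $\PP$ and $\QQ$ be its linear and quadratic parts in $\alpha$ at $t=0$. By parity, $\PP$ involves only the components of the $b_l$. It acts on the harmonic $l\neq0$ by $\PP^{h^l}$, whose entries are $O(1)$. By (P), it has a right inverse $\PP^{-1}$ on polynomials of mean zero. This inverse preserves harmonics, supports and the property of being $O(\eta)$.

Let $\mathcal L_\alpha$ be the differential of $\RR$ at $\alpha$. If $\alpha=O(t)$ and $\beta=O(\sigma)$ with $\sigma\leq t$, we obtain
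\begin{equation}\label{eq:taylor}
\begin{gathered}
\RR(\alpha+\beta)=\RR(\alpha)+\mathcal L_\alpha\beta+\QQ(\beta)+O(\sigma^2tN^c),\\
\mathcal L_\alpha\beta=\PP\beta+O(\sigma tN^c).
\end{gathered}
\end{equation}
The bilinear form associated with $\QQ$ loses at most a factor $N^c$. Note that $tN^{2c}=t^{1/2}$.

\medskip\noindent
{\it Step 2: improving the error at a fixed frequency.} Suppose that $\alpha=O(t)$ and $\RR(\alpha)=O(\eta)$, with $\eta\leq\eta_0$ a fixed power of $N$. We claim that adding a term $O(\sqrt\eta)$ to $\alpha$ reduces the error to $O(\eta t^{1/2})$.

Introduce $m$ new angles $\theta_{j1},\dots,\theta_{jm}$ for each $j$. Take cut-off functions $\chi_j=O(1)$, equal to $1$ near $K_j^{\delta+1/N}$ and supported in $K_j^{\delta+2/N}$. For functions $g_{jl}$ supported in $K_j^{\delta+1/N}$, put
$$\beta^0=\sum_{j,l}\Big(\sqrt\eta\,\chi_j\cos\theta_{jl}\;e_j+g_{jl}\sin\theta_{jl}\;e'_j\Big).$$
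By Proposition \ref{prop:response}, the mean of $\QQ_k(\beta^0)$ is
$$\sqrt\eta\,\sum_j\T_k^{h_j}\Big(\sum_l\kappa_{jl}^{2k-1}g_{jl}\Big).$$
For each $j$, the matrix $(\kappa_{jl}^{2k-1})_{k,l}$ is invertible. By (T), we can choose $g_{jl}=O(\sqrt\eta)$ so that $\RR(\alpha)+\QQ(\beta^0)$ has mean zero.

Next we cancel the linear response. The polynomial $\alpha$ does not involve the new angles, so $\mathcal L_\alpha$ preserves the harmonics in these angles. We may therefore define
$$\beta^{i+1}=-\PP^{-1}\mathcal L_\alpha(\beta^0+\dots+\beta^i),$$
since every harmonic that occurs is non-zero. We have $\PP\beta^0=0$, and (\ref{eq:taylor}) gives $\beta^i=O(\sqrt\eta\,(tN^c)^i)$. A bounded number of terms gives a sum $\beta$ with $\mathcal L_\alpha\beta=O(\eta t)$. Hence
$$\RR(\alpha+\beta)=\RR(\alpha)+\QQ(\beta^0)+O(\eta tN^{2c}).$$
Finally, put $\beta'=-\PP^{-1}(\RR(\alpha)+\QQ(\beta^0))$, which is $O(\eta N^c)$. By (\ref{eq:taylor}), $\RR(\alpha+\beta+\beta')=O(\eta tN^{2c})$. This proves the claim.

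Start from $\alpha=0$ and repeat this a bounded number of times. For any fixed $J$ we obtain $\alpha=O(\sqrt{\eta_0})$ with $\RR(\alpha)=O(t^{J})$.

\medskip\noindent
{\it Step 3: substitution and smoothing.} Substitute $\theta_i=\lambda\kappa_ih_{j(i)}$. The coefficients of $v$ are $O(t^{-1}\sqrt{\eta_0})$, and the vector fields $X_i$ annihilate the phases. Thus
$$\|v\|_r\leq C_r\,t^{1/2}N^{-s/4}\lambda^r,\qquad |v|_*\leq Ct^{1/2}N^{2m},\qquad \|E(u+v)\|_0\leq Ct^{J-4m}.$$
Let $S$ be the convolution with $\varphi$ at the scale $\lambda^{-2}$, and put $u'=(1-(1-S)^R)(u+v)$ for a large integer $R$. Since $\|u+v\|_r\leq C_r\lambda^r$, we have
$$\|u'-u-v\|_r\leq C\lambda^{-2R}\|u+v\|_{r+R}\leq C\lambda^{r-R}$$
for each fixed $r$. Moreover $\|u+v\|_0\leq 2$, so for $r\geq1$ and $N$ large,
$$\|u'\|_{r+4m}\leq 2^{R+1}a_r\lambda^{2r+8m}\leq a_r\lambda^{(8m+3)r}.$$
Also $\|E(u')-E(u+v)\|_0\leq C\lambda^{c'-R}$, where $c'$ depends only on $m$. Smoothing enlarges the supports by at most $R\lambda^{-2}$. We choose $J$ and $R$ large in terms of $s$, and then $N(s)$ large enough to absorb the constants. All the assertions follow.
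\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:local}]
For $N_0$ large, $u_0=0$ has type $(N_0,0)$. Apply Lemma \ref{lemma:step} repeatedly, to get $u_i$ of type $(N_i,s_i)$. Type $(N,s+1)$ implies type $(N,s)$. So we may put $s_{i+1}=s_i+1$ if $N_{i+1}\geq N(s_i+1)$, and $s_{i+1}=s_i$ otherwise. Then $s_i\to\infty$, and $\sum_iN_i^{-1/2}$ is as small as we wish. The sequence $u_i$ converges in $C^\infty$ to the required solution.
\end{proof}

\subsection{The case of one flow box}

\begin{cor}\label{cor:box}
Suppose that only one $K_j$ is non-empty. Suppose also that, in coordinates adapted to $h_j$,
$$Y=\{p\leq\ell\},\qquad K_j=\{|q|,|z|\leq\delta_1,\ -\delta_1\leq p\leq\ell\}.$$
If {\rm(P)} holds, then so does the conclusion of Theorem \ref{theor:local}. Moreover, let $\nabla_i\to\nabla$ be connections as in {\rm(a)} and let $f_i\to0$ be supported in $K_j$, with convergence in $C^\infty$. Then for large $i$ there are solutions $u_i$ for $(\nabla_i,f_i)$, with $\|u_i\|_{2m}\to0$.
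\end{cor}

\begin{proof}
The equation $\T_kg=f$ is a linear ordinary differential equation in $p$. Its leading coefficient is a non-zero constant, and its other coefficients are $O(1)$. Solve it with zero initial data. Differentiating the equation and using Gronwall's lemma gives $g=O(1)$. So (T) holds.

For the second statement, the numbers $N(s)$ can be chosen independently of $i$, because the data are bounded in $C^\infty$. Take $s=16mL$ and any large $N$. For $i$ large, $u=0$ has type $(N,s)$. The iteration started there gives $\|u_i\|_{2m}\leq2/N$.
\end{proof}

\section{A network of geodesic Hamiltonians}\label{sect:net}

From now on, $M$ is closed and connected, $n\geq3$ and $m=\max(1,n-3)$. We cover $M$ by the domains $U_j$ of finitely many Hamiltonians $h_j$. Each domain is the compact closure of an open set. The \emph{inner} Hamiltonians live in a Darboux ball and commute on the overlaps of their domains. The \emph{outer} ones cover the rest of $M$ and are in general position.

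\subsection{The inner Hamiltonians}

In a Darboux chart, choose a basis of constant vector fields $v_1,\dots,v_{2n}$ with
$$\omega(v_j,v_{j+1})=0,\qquad \omega(v_{j-1},v_{j+1})\neq0 .$$
Such a basis exists. Indeed, the skew matrices satisfying the first condition form a vector space, which has a non-degenerate element pairing $j$ with $j+n$, and we take a generic element. Let $w_1,\dots,w_{2n}$ be the dual coordinates and $|w|$ their Euclidean norm. After rescaling the $v_j$, the chart contains the balls
$$P'=\{|w|\leq\sqrt{2n}+\tfrac12\}\ \subset\ P=\{|w|\leq\sqrt{2n}+1\}.$$

\noindent{\it Translations.} For $j=1,\dots,2n$, let $h_j$ be linear with $X_j=v_j$. Its domain is the shell
$$U_j=\{\sqrt{j-1}-\epsilon\leq|w|\leq\sqrt j+\epsilon\},$$
except that $U_{2n}$ extends up to $\partial P$. We take $\epsilon$ so small that only consecutive shells meet. Let $K_j\subset\inte U_j$ be a thin box: the neighbourhood, for the maximum norm, of the segment from $v_1+\dots+v_{j-1}$ to $v_1+\dots+v_j$. All these boxes have the same width. Consecutive boxes meet in a cube.

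\medskip\noindent{\it Rotations.} For $2\leq j\leq2n-1$, the plane $\Pi_j$ spanned by $v_{j-1}$ and $v_{j+1}$ is symplectic and orthogonal to $v_j$. Take two quadratic Hamiltonians which rotate $\Pi_j$ at the same speed about two different centres, and act trivially on its orthogonal. They commute with $h_j$. Their domains are two disjoint small cubes in $\inte K_j$, which contain no fixed point and meet no shell other than $U_j$. To each of these Hamiltonians we attach, as its set $K$, a smaller concentric cube.

\medskip
For $2\leq j\leq 2n-1$, the orthogonal of $v_{j-1},v_j,v_{j+1}$ is a hyperplane in a symplectic space of dimension $2n-2\geq4$. So there are constant covectors $a,b$ which annihilate these three vectors and satisfy $\Lambda(a,b)=1$. We use $e=a^3$ and $e'=b^3$ for $h_j$ and for the two rotations in $K_j$. For $h_1$ and $h_{2n}$ we use the same tensors as for $h_2$ and $h_{2n-1}$ respectively.

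There is a connection $\nabla^0$ near $P$ for which each inner vector field is parallel on its domain. To construct it, start with the flat connection of the coordinates $w$. Near each rotation cube in $K_j$, interpolate with the flat connection of coordinates adapted to $h_j$ and the rotation. Both connections make $v_j$ parallel. For $\nabla^0$ we have $G=0$, so that all the $\gamma_{k,i}$ vanish.

\begin{lemma}\label{lemma:T}
There is $\epsilon_0>0$ with the following property. Let $\nabla$ satisfy {\rm(a)} for the inner Hamiltonians, and suppose that the coefficients $\gamma_{k,i}$ of each $h_j$ satisfy $|\gamma_{k,i}|<\epsilon_0$ on $U_j\cap P'$. Then {\rm(T)} holds for small $\delta_0$, with $Y$ the whole chart.
\end{lemma}

\begin{proof}
Fix $k$ and put $\ell=2k-1$. Using cut-off functions at the scale $1/N$, write $f=\sum_{j=1}^{2n}f_j$, with $f_j=O(1)$ supported in $K_j^{\delta+1/N}$. We rename $\delta+1/N$ as $\delta$. Consider all tuples $\mathbf f=(f_j)$ with these supports and with total integral zero. We first solve
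$$\sum X_i^\ell g_i=\sum f_j$$
by a linear operator $\mathbf f\mapsto(g_i)$, where $i$ runs over all the inner Hamiltonians.

Suppose that a polynomial $F$ satisfies $X^\ell F=0$ on the cube of each rotation $X$. Then it does so everywhere, and $XF=0$ because the flow is periodic. The two rotations of $\Pi_j$ generate its translations, and the planes $\Pi_j$ span the whole space. So $F$ is constant. By duality, we can choose functions $g$ on the rotation cubes, depending linearly on finitely many moments of $\mathbf f$, with the following effect. After the terms $X^\ell g$ are subtracted from the $f_j$, the sum $\sum f_j$ is orthogonal to all polynomials of degree less than $\ell$ in each $w_j$.

Any function $f'$ supported in $K_j^\delta$ can be written as
$$f'=X_j^\ell g+\sum_{i<\ell}\chi_i(w_j)\int w_j^if'\,dw_j,$$
with $g$ supported in $K_j^\delta$. Here the $\chi_i$ are fixed functions dual to the monomials, supported near whichever end of the box we choose. The remainder lies in the cube at that end, hence in the adjacent box. In this way, move all the $f_j$ to the far end of $K_{2n}$. Then move their sum back through $K_{2n},\dots,K_1$. These operations preserve the moments of degree less than $\ell$ in each variable. The last remainder is a combination of products $\chi_{i_1}(w_1)\cdots\chi_{i_{2n}}(w_{2n})$ whose coefficients are these moments. It therefore vanishes.

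The maps $\mathbf f\mapsto X_i^{i'}g_i$ with $i'<\ell$ are built from smoothing operators of finite rank and from integrations in one variable. Each integration commutes with the derivatives in the other variables, and gains a derivative in its own variable. Hence
$$\|X_i^{i'}g_i\|_r\leq C\|\mathbf f\|_r+C_r\|\mathbf f\|_{r-1},$$
with $C$ independent of $r$; the last term is absent for $r=0$.

Let $\mathcal S\mathbf f$ be the tuple formed by the functions $(\T_k^{h_i}/c_k'-X_i^\ell)g_i$. The contribution of a rotation is assigned to the box that contains its cube. This tuple has total integral zero, by Proposition \ref{prop:response}. For $\epsilon_0$ small and $|u|_*$ small, Leibniz's rule gives
$$\|\mathcal S\mathbf f\|_r\leq\tfrac12\|\mathbf f\|_r+C_r\sum_{i<r}N^{r-i}\|\mathbf f\|_i .$$
By induction on $r$, the series $\sum_i(-\mathcal S)^i\mathbf f$ converges in every $C^r$, and its sum is $O(1)$. The functions $g_i/c'_k$ attached to this sum solve the equation in (T).
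\end{proof}

\subsection{The outer Hamiltonians}

Put $d:=(2n-1)(n-1)$. This is the dimension of the space of quadratic forms on $X^\omega/X$, where $X^\omega$ is the symplectic orthogonal of a non-zero vector $X$.

\begin{lemma}\label{lemma:general}
In a symplectic vector space $V$ of dimension $2n\geq6$, there is a non-empty Zariski open set of tuples $(X_0,\dots,X_{2n})$, invariant under permutations and under $Sp(V)$, with the following properties.
\begin{enumerate}
\item The map $A\mapsto(A(X_l,X_l,\cdot))_l$ from $S^3V^*$ to $(V^*)^{2n+1}$ is onto. Let $\C$ be its kernel.
\item For each $i$, the forms $A(X_i,\cdot,\cdot)$ with $A\in\C$ induce a space of dimension at least $d-1$ on $X_i^\omega/X_i$.
\item For each $i$ there are $e,e'\in\C$, depending smoothly on the tuple, which are annihilated by $X_i$ and satisfy $\langle e,e'\rangle=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
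We require that any $2n$ of the vectors be independent, and that $\omega(X_i,X_l)\neq0$ for $i\neq l$. Fix $i$. Choose linear coordinates $w$ in which $X_i$ is proportional to the first basis vector, and the other $X_l$ are proportional to the other basis vectors and to $\mathbf 1=(1,\dots,1)$.

The conditions attached to the basis vectors are independent. They say that the cubic $A$ contains only square-free monomials. In $4$ or more variables, a square-free cubic can have any gradient at $\mathbf 1$. Indeed, a vector in which any three coordinates add up to zero must vanish. This proves 1.

Let $g$ be a square-free quadric in $w_2,\dots,w_{2n}$ with $g(\mathbf 1)=0$. These quadrics form a space of dimension $d-1$. By the same remark, $w_1g+g'\in\C$ for some square-free cubic $g'$ in $w_2,\dots,w_{2n}$. If $g$ vanishes on $X_i^\omega$, it is the product of $\omega(X_i,\cdot)$ and a linear form. This linear form vanishes on all the $X_l$ with $l\neq i$, so $g=0$. This proves 2.

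For 3, take $e=(w_2-w_3)(w_4-w_5)w_6$ and $e'=(w_3-w_4)(w_5-w_6)w_2$. They belong to $\C$ and are annihilated by $X_i$. The number $\langle e,e'\rangle$ is a polynomial in the components of $\Lambda$. There is a vector $Z$ at which the three factors of $e$ vanish and $e'$ does not. If $e(Z')\neq0$, the polynomial takes the value $\pm e(Z')e'(Z)\neq0$ at $\Lambda=Z\wedge Z'$. So $\langle e,e'\rangle\neq0$ for generic tuples, and we can normalise $e'$. We impose this condition for all orderings of the tuple.
\end{proof}

Call a family of vectors \emph{regular} if it can be completed to such a tuple. This is an open condition, and a single non-zero vector is regular. A regular family of at most $2n$ vectors stays regular when a generic vector is added. The three properties above hold for regular families.

Let $W$ be a small open ball around the point where the ray that prolongs $K_{2n}$ meets $\partial P$. We take it so small that the flow of $-v_{2n}$ carries each point of $W\cap\inte P$ into $\inte K_{2n}$, without leaving $\inte U_{2n}$. Let $W_0$ be a smaller concentric ball. There is a function $\psi$ on $M$ which equals $|w|^2$ on $P\setminus W_0$ and has no critical point in $M_0:=\overline{M\setminus P}$. To get it, extend $|w|^2$ to a Morse function. Then move the new critical points into $W_0\cap\inte P$ by an isotopy supported in the connected open set $(M\setminus P)\cup W_0$.

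\begin{lemma}\label{lemma:cover}
There are finitely many outer Hamiltonians $h_j$, with domains $U_j$ disjoint from $P'$, such that:
\begin{enumerate}
\item the interiors of their domains cover $M_0$;
\item $X_j\psi\neq0$ on $U_j$;
\item at each point outside $P'$, the vector fields of all the domains containing the point, including $U_{2n}$, form a regular family.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct compact polyhedra $M_c$ of dimension $2n-c$, for $c=0,\dots,2n$, starting from a triangulation of $M_0$. The closed top cells of a subdivision of $M_c$ are said to have \emph{colour} $c$. Each cell $\sigma$ gets a function $h_\sigma$ defined near it. We count $P$ as an additional cell of colour $0$, with the function $h_{2n}$. We require that $X_\sigma\psi\neq0$ on $\sigma\neq P$, and that cells of distinct colours give a regular family at each common point.

Suppose this is done for the colours less than $c$. At a point $x\in M_c$, a generic vector can be added to all the finitely many regular families coming from the cells through $x$, and it does not annihilate $d\psi$. A Hamiltonian with this vector at $x$ has the same properties near $x$. So a fine enough subdivision of $M_c$ admits functions $h_\sigma$ as required. Let $M_{c+1}$ be the union of its cells of lower dimension.

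Now choose the domains, starting with the colour $2n$ and going down. The part of a cell $\sigma\neq P$ not covered by the interiors of the domains of higher colour is a compact subset of the open cell. Let $U_\sigma$ be a small neighbourhood of it. If the neighbourhoods are small enough, domains of the same colour are disjoint, and those of colour $0$ are disjoint from $P$. By compactness and the openness of regularity, the three properties then hold.
\end{proof}

By a \emph{flow segment} we mean a segment of an orbit of some $X_j$ other than a rotation, contained in $\inte U_j$. It may be run in either direction.

\begin{lemma}\label{lemma:connect}
Every point of $M$ is joined to a point of $\inte K_{2n}$ by a chain of flow segments.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of points that can be reached from a given point. Let $x$ maximise $\psi$ on the closure of $\mathcal O$. Suppose that $x\notin W\cap\inte P$. Then either $x$ is interior to an outer domain, where $X_j\psi\neq0$, or $x$ is interior to a shell and $\psi=|w|^2$ near $x$. In both cases, a short flow segment from $x$ strictly increases $\psi$. The same flow applied to nearby points of $\mathcal O$ contradicts the choice of $x$. So $\mathcal O$ meets $W\cap\inte P$, and hence $\inte K_{2n}$.
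\end{proof}

\subsection{Free connections}

We call a connection \emph{adapted} if $\nabla_{X_i}X_j=0$ on $U_i\cap U_j$ whenever $i=j$ or both Hamiltonians are inner. In the same way, a tensor $A$ is from now on called \emph{admissible} if $A(X_i,X_j,\cdot)=0$ on $U_i\cap U_j$ for the same pairs. Let $\C_x$ be the space of tensors at $x$ that satisfy these conditions.

The conditions of the domains containing $x$ have constant rank near $x$, and no other domain comes near $x$. So each element of $\C_x$ is the value of an admissible tensor supported near $x$.

\begin{defi}
An adapted connection is {\bf free} at $x$ if $\PP^h:\C_x\to\R^m$ is onto for each $h=h_j$ with $x\in U_j$. If $x$ lies in two inner domains, we require this for all non-trivial linear combinations $h$ of the two Hamiltonians.

We write $\A$ for the set of adapted connections which are free at every point and satisfy the inequalities of Lemma \ref{lemma:T}.
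\end{defi}

By compactness, freeness on a compact set can be tested on finitely many admissible tensors. It is an open condition for the $C^{2m}$ topology.

A large oscillation along one flow might destroy the freeness of another Hamiltonian. The next lemma lets us prevent this in advance.

\begin{lemma}\label{lemma:robust}
Let $Z\subset M$ be a compact set, no point of which lies in two inner domains. Let $E_1,\dots,E_\pi$ be admissible tensors, where $\pi\leq m+2$ if $n\geq4$, and $\pi=0$ if $n=3$. Let $\nabla$ be adapted. Then there are admissible tensors $B$, arbitrarily small in $C^\infty$ and supported in a given neighbourhood of $Z$, such that
$$\nabla+B+\sum_au^aE_a$$
is free on $Z$ for all smooth functions $u^1,\dots,u^\pi$.
\end{lemma}

\begin{proof}
Fix $x_0\in Z$ and a Hamiltonian $h$ whose domain contains $x_0$. The quadratic forms $A(X,\cdot,\cdot)|_z$ with $A\in\C_{x_0}$ fill a subspace of codimension at most $1$, by Lemma \ref{lemma:general}. The pairing $\langle\cdot,\cdot\rangle$ has rank at least $d-2$ on this subspace. So we can choose admissible tensors $b_1,\dots,b_{d-2}$ such that the map
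$$A\mapsto\big(\langle A(X,\cdot,\cdot)|_z,\,b_i(X,\cdot,\cdot)|_z\rangle\big)_i$$
sends the admissible tensors supported near $x_0$ onto $\R^{d-2}$, at each point $x$ close to $x_0$.

The numbers $\PP^h_k(b_i)(x)$ for the connection $\nabla+B+\sum u^aE_a$ depend on the functions $u^a$ only through the vector $\mathbf u=(X^lu^a(x))_{l\leq2m-2}\in\R^{\pi(2m-1)}$. If freeness fails for $h$ at $x$, then for some $k\leq m$ and some $\mathbf c\in\R^{k-1}$,
\begin{equation}\label{eq:dep}
\PP_k^h(b_i)-\sum_{l<k}\mathbf c_l\PP^h_l(b_i)=0,\qquad i=1,\dots,d-2 .
\end{equation}
Adding $(p-p(x))^{2k-2}A$ to $B$ changes $X^{2k-2}G(x)$ by a non-zero multiple of $A(X,\cdot,\cdot)|_z$, and leaves the lower derivatives unchanged. By Proposition \ref{prop:response}, the left side of (\ref{eq:dep}) is therefore a submersion in $B$, when $B$ ranges over a suitable finite-dimensional space of admissible tensors. By compactness, one such space serves for all of $Z$, all $h$ and all $k$.

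The number of remaining variables $(x,\mathbf u,\mathbf c)$ is at most $2n+\pi(2m-1)+m-1$. For $n=3$, this is $6<8=d-2$. For $n\geq4$ we have $m=n-3$, and it is at most
$$2n^2-6n+3<2n^2-3n-1=d-2 .$$
By Sard's theorem, (\ref{eq:dep}) has no solution for almost every $B$.
\end{proof}

\begin{prop}\label{prop:nonempty}
The set $\A$ is not empty.
\end{prop}

\begin{proof}
The overlaps of two inner domains are pairwise disjoint. Near each of them there are adapted coordinates $(q_1,q_2,p_1,p_2,z)$ in which the symbols of $\nabla^0$ vanish. Since $2m\leq(n-2)(2n-3)$, there are $2m$ linearly independent quadratic forms $g_{k,a}$ in $dz$, with $k\leq m$ and $a=1,2$. Put
$$B=\sum_{k,a}p_a^{2k-2}\,dp_a\cdot g_{k,a},$$
and cut it off outside a neighbourhood of the overlap. Do this for every overlap.

Let $h=l_1q_1+l_2q_2$ with $l\neq0$. For the tensor $B$, the form $X^{2k-2}G$ is a non-zero multiple of $\sum_al_a^{2k-1}g_{k,a}$, plus a combination of the $g_{k',a}$ with $k'>k$. These $m$ forms are independent. By Proposition \ref{prop:response}, $\nabla^0+\epsilon B$ is free on the overlaps for small $\epsilon>0$, and hence near them. It also satisfies the inequalities of Lemma \ref{lemma:T}.

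Outside $P'$, adapted connections exist locally, by Lemma \ref{lemma:general}(1). The conditions are affine, so a partition of unity gives an adapted connection on $M$ which equals $\nabla^0+\epsilon B$ on $P'$. A small perturbation, given by Lemma \ref{lemma:robust} with $\pi=0$, makes it free everywhere.
\end{proof}

\section{Closed Fedosov star products}\label{sect:closed}

\subsection{Moving the error}

\begin{defi}
A point $x$ {\bf leads to} a point $x'$ if each neighbourhood $V'$ of $x'$ admits a neighbourhood $V$ of $x$ with the following property. For all $\nabla\in\A$ and $f\in C_c^\infty(V,\R^m)$, there is $\nabla'\in\A$ such that $\Phi(\nabla')-\Phi(\nabla)-f$ has compact support in $V'$.
\end{defi}

This relation is transitive. Note that $V$ does not depend on $\nabla$.

\begin{prop}\label{prop:move}
The two ends of a flow segment lead to each other.
\end{prop}

\begin{proof}
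By transitivity, it is enough to treat short segments near a point $x_0\in\inte U_j$. Take a chart around $x_0$ which is adapted to $h_j$, is contained in $U_j$, and meets only domains that contain $x_0$. If it is small enough, it carries admissible tensors $e,e'$ which are annihilated by $X_j$ and satisfy $\langle e,e'\rangle=1$. If $x_0$ lies in an outer domain, these come from Lemma \ref{lemma:general}(3). Otherwise we take the tensors attached to the translation $h_j$.

After a translation, and a change of sign of $h_j$ if necessary, the segment goes from $x=(0,0,0)$ to $x'=(0,\ell,0)$ with $\ell>0$. For $\delta>0$ write
$$K(\delta)=\{|q|,|z|\leq\delta,\ -\delta\leq p\leq\ell\}.$$
Given $V'$, take $\delta$ so small that $V'$ contains the closed cube of half-width $5\delta$ around $x'$, and that the $5\delta$-neighbourhood of the segment lies in the chart. Let $V$ be the open cube of half-width $\delta$ around $x$.

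We shall apply Corollary \ref{cor:box} on $\{p\leq\ell\}$, with $\delta_0=\delta$. Each time, we multiply the solution $u$ by a fixed function of $p$, equal to $1$ for $p\leq\ell-\delta$ and to $0$ near $p=\ell$. We then extend $A_u$ by zero to an admissible tensor on $M$. The equation is destroyed only inside $V'$. It remains to stay inside $\A$.

\medskip\noindent
{\it First case: $x_0$ lies in no outer domain.} In (a) we use all the inner Hamiltonians, and the only non-empty compact set is $K(\delta)$. Freeness provides admissible tensors $b_l$ satisfying (P). The solution has $|u|_*$ as small as we wish. This norm controls all the derivatives of $A_u$ that enter the definition of $\A$. So $\nabla+A_u\in\A$.

\medskip\noindent
{\it Second case: $x_0$ lies in an outer domain.} We may assume that the chart does not meet $P'$, so that only freeness has to be preserved. In (a) we use the single Hamiltonian $h_j$. By freeness and a partition of unity, there are admissible tensors $b_1,\dots,b_m$ with $\PP_k^{h_j}(b_l)=\delta_{kl}$ on $K(4\delta)$. They satisfy (P).

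If $n=3$, then $m=1$ and freeness involves no derivative of the connection. It is preserved when $|u|_*$ is small, and we conclude as before.

Let $n\geq4$. Apply Lemma \ref{lemma:robust} to $Z=K(2\delta)$ and to the $m+2$ tensors $e,e',b_1,\dots,b_m$. We get tensors $B_i\to0$ supported in the $\delta$-neighbourhood of $Z$. Apply the second part of Corollary \ref{cor:box} to $\nabla+B_i$ and $f_i=\Phi(\nabla)-\Phi(\nabla+B_i)$, in the box $K(3\delta)$. For large $i$, we obtain a connection
$$\nabla''=\nabla+B_i+A_{u_i},$$
as close to $\nabla$ as we wish in $C^{2m}$, such that $\Phi(\nabla'')-\Phi(\nabla)$ is supported in $V'$. This connection belongs to $\A$, and it satisfies (P) with the same $b_l$.

Now apply Corollary \ref{cor:box} to $\nabla''$ and $f$, in the box $K(\delta)$. The solution $u$ is supported in $Z$. Put $\nabla'=\nabla''+A_u$. Outside $Z$, this connection coincides with $\nabla''$. On $Z$ it is free by the choice of $B_i$, because $\nabla'=\nabla+B_i+A_{u_i+u}$. So $\nabla'\in\A$, and $\Phi(\nabla')-\Phi(\nabla)-f$ is supported in $V'$.
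\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{theor:prescribe}]
Write $f=(f_1,\dots,f_m)$, and choose $\nabla\in\A$ by Proposition \ref{prop:nonempty}. By Lemma \ref{lemma:connect} and Proposition \ref{prop:move}, every point of $M$ leads to a point of $\inte K_{2n}$. So $M$ is covered by finitely many open sets $V$ associated with $V'=\inte K_{2n}$. Decompose $f-\Phi(\nabla)$ by a partition of unity subordinate to this cover, and treat the pieces one after the other. We obtain $\nabla'\in\A$ such that $f-\Phi(\nabla')$ is supported in $K_{2n}$.

This function has integral zero, by Proposition \ref{prop:rho}(3). Consider the inner Hamiltonians, with their compact sets and the connection $\nabla'$. Hypothesis (P) holds for a suitable finite family of admissible tensors, because $\nabla'$ is free. Hypothesis (T) holds by Lemma \ref{lemma:T}. Theorem \ref{theor:local} gives a compactly supported $u$ with $\Phi(\nabla'+A_u)=f$.
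\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:closed}]
We may assume that $M$ is connected. Suppose that $\rho^\nabla=c(\nu)+O(\nu^{2m+2})$, where $c(\nu)$ is an invertible formal constant. Commutators are $O(\nu)$, and their integral against $\rho^\nabla$ is zero. Therefore
$$c(\nu)\int[F,H]_{*_{\nabla,0}}=\int[F,H]_{*_{\nabla,0}}\,(c(\nu)-\rho^\nabla)=O(\nu^{2m+3}),$$
and $*_{\nabla,0}$ is closed up to order $2m+2$.

With $m=0$, this applies to every connection, which settles the case $n\leq2$. For $n\geq3$, apply Theorem \ref{theor:prescribe} with $f_k$ equal to the mean value of $\rho_k$. We get closedness up to order $2m+2=\max(4,2n-4)$, and this number is at least $n$.
\end{proof}

\begin{rem}\label{rem:over}
Some bound on $m$ is necessary in Theorem \ref{theor:prescribe}. A connection has $\binom{2n+2}{3}$ components, and the $r$-jet of $\Phi$ at a point is a polynomial function of the $(r+4m)$-jet of $\Gamma$. If $m>\binom{2n+2}{3}$ and $r$ is large, the source of this polynomial map has smaller dimension than its target. So some jets of $(f_1,\dots,f_m)$ are never attained. We do not know the best value of $m$. Nor do we know whether constant values can be attained for all $k$ at once.
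\end{rem}

\begin{rem}
The obstructions of \cite{LLF2,FO,FL2} concern Levi-Civita connections of K\"ahler metrics, or connections invariant under a given group. By Theorem \ref{theor:closed}, even a K\"ahler manifold on which they do not vanish carries a Fedosov star product $*_{\nabla,0}$ that is closed in the sense of \cite{CFS}.
\end{rem}

\end{document}
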